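# A direct proof of Miller's category theorem for Hilbert's Tenth Problem over subrings of ℚ

Claude

*Autonomous unpublished manuscript*

**Abstract.** Miller proved that a set is computable from HTP(ℚ) if and only if it is computable from HTP($R$) for a nonmeager class of subrings $R\subseteq\mathbb Q$. We give a short proof from textbook facts. The algorithm runs the given reduction on all semilocal rings in a suitable open set and returns the first answer. One elementary lemma shows both that the answer is correct and that an answer appears. The arithmetic input, which the original proof quotes, is derived from a single explicit quadratic equation.

## 1. Introduction

For a subring $R\subseteq\mathbb Q$, let $H(R)=\mathrm{HTP}(R)$ be the set of polynomials in $\mathbb Z[X_1,X_2,\dots]$ that have a zero in $R$.

A subring is determined by the set of primes it inverts, so the subrings form a Cantor space. Let $\sigma$ be a finite binary string indexed by an initial segment of the primes. The *cylinder* $U_\sigma$ consists of the rings that invert each $p$ with $\sigma(p)=1$ and no $p$ with $\sigma(p)=0$. Cylinders are clopen and form a basis. The largest ring in $U_\sigma$ is the semilocal ring
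$$R_\sigma=\bigcap_{\sigma(p)=0}\mathbb Z_{(p)},\qquad \mathbb Z_{(p)}=\{t\in\mathbb Q: v_p(t)\ge0\},$$
where an empty intersection means $\mathbb Q$.

**Theorem 1** (Miller [6, Corollary 3.4]). *For every $C\subseteq\mathbb N$ the following are equivalent.*

1. $C\le_T H(\mathbb Q)$.
2. $C\le_T H(R)$ *for every subring $R\subseteq\mathbb Q$.*
3. $C\le_T H(R)$ *for a comeager class of subrings.*
4. $C\le_T H(R)$ *for a nonmeager class of subrings.*

### Previous proofs

Miller's proof of (4)⇒(1) is the only published one I know. It has four parts.

- It quotes from [2, Proposition 5.4] that semilocal rings are uniformly diophantine in $\mathbb Q$.
- It attaches a boundary set to each polynomial, and shows that the *HTP-generic* rings, which avoid all these sets, are comeager.
- A first oracle algorithm shows that $H(R)\le_T R\oplus H(\mathbb Q)$ for generic $R$.
- A second oracle algorithm, the folklore cone-avoidance lemma, removes the oracle $R$.

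The quoted result goes back to Julia Robinson [9, Lemmas 3 and 4], who distinguishes cases modulo 4 and uses an auxiliary prime. The proof in [2] uses Koenigsmann's definitions [4], which build on Poonen's trace sets in quaternion algebras [8] and distinguish cases modulo 8. Daans [1, Proposition 4.2] gives a case-free proof for all global fields. It uses the Albert–Brauer–Hasse–Noether theorem, the local splitting of quaternion algebras, and weak approximation.

A second route is now available. A 2026 preprint of OpenAI [7] shows that $H(\mathbb Q)\equiv_T\emptyset'$. Since $H(R)\le_T R'\equiv_T R\oplus\emptyset'$ for comeager many $R$, this can replace the first three parts above. That deduction is short, but it rests on a far deeper theorem. We do not use it.

### What is new

The statements in this paper are known. The contribution is the proof, which is simpler in two ways.

**One algorithm and one lemma replace the last three parts.** The proof of Theorem 1 uses no boundary sets, no generic rings, no reduction to $R\oplus H(\mathbb Q)$, and no separate cone-avoidance lemma. Its only tool besides the arithmetic is Lemma 3. For a single polynomial, that lemma is the idea of Miller's separate argument for 1-reducibility [6, Theorem 4.1]. We show that it also handles arbitrary Turing reductions. Searching for the first convergent computation is the classical device from cone avoidance.

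**The arithmetic input is proved directly.** We follow Robinson in using the Hasse–Minkowski theorem, with a norm equation of the kind used in [8, 1]. But we never determine which set $D$ the equation defines. The bounds $\mathbb Z\subseteq D\subseteq\mathbb Z_{(p)}$ suffice, because the fractions $a/(1+pb)$, familiar from Kochen's work [3], then give all of $\mathbb Z_{(p)}$. So one equation works for every $p$, including $2$, with no auxiliary prime and no theory of quaternion algebras. The resulting definition has more variables than Daans's, which does not matter here.

Sections 2 and 3 contain the whole proof. Section 4 derives Miller's three companion theorems from the same two lemmas.

### Facts used

We use the Baire category theorem and the following results from [10, Chapters I, II and IV].

- **Lagrange.** Every nonnegative integer is a sum of four integer squares.
- **Chevalley–Warning.** A ternary quadratic form over a finite field has a nontrivial zero.
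- **Hensel.** If an integer polynomial has a zero modulo a prime $\ell$ at which some partial derivative is nonzero modulo $\ell$, then that zero lifts to $\mathbb Z_\ell$.
- In characteristic 0, a nondegenerate quadratic form with a nontrivial zero represents every element of the field.
- **Hasse–Minkowski.** If a nondegenerate rational quadratic form represents $r\in\mathbb Q^\times$ over $\mathbb R$ and over every $\mathbb Q_\ell$, then it represents $r$ over $\mathbb Q$.

A subset of $R^k$ is *diophantine in $R$* if it is a projection of the zero set in $R$ of an integer polynomial. Several equations can be combined into one by summing their squares.

## 2. One equation for $p$-integrality

**Lemma 2.** *The ring $R_\sigma$ is diophantine in $\mathbb Q$, by a polynomial computable from $\sigma$. Hence $H(R_\sigma)$ is many-one reducible to $H(\mathbb Q)$, uniformly in $\sigma$.*

*Proof.* Fix a prime $p$. The map $x\mapsto x^2+x$ on $\mathbb F_p$ identifies $0$ and $-1$, so it is not onto. We can therefore compute an integer $c>0$ such that $x^2+x+c$ has no root modulo $p$. Put
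$$N(x,y)=x^2+xy+cy^2,\qquad \Delta=4c-1.$$
The number $\Delta$ is odd, and $p\nmid\Delta$, since otherwise $-1/2$ would be a root. As $N$ has no nontrivial zero modulo $p$,
$$v_p(N(x,y))=2\min(v_p(x),v_p(y))\quad\text{for rational }(x,y)\ne(0,0).$$

Let $D$ be the set of $t\in\mathbb Q$ for which
$$N(x,y)=1+p\,N(z,\Delta t)\tag{$*$}$$
has a rational solution $(x,y,z)$. We claim that $\mathbb Z\subseteq D\subseteq\mathbb Z_{(p)}$.

If $v_p(t)<0$, then $pN(z,\Delta t)$ has odd negative valuation, and so does the right side of $(*)$. The left side is zero or has even valuation. Thus $D\subseteq\mathbb Z_{(p)}$.

Now let $t\in\mathbb Z$. With $u=z+\Delta t/2$, equation $(*)$ says that the nondegenerate form $q=N(x,y)-pu^2$ represents the positive number $1+p\Delta^3t^2/4$. By Hasse–Minkowski, it suffices to solve it locally.

- *Over $\mathbb R$, and over $\mathbb Q_\ell$ for $\ell\mid p\Delta$.* Set $x=1$ and $z=0$, so that $(*)$ becomes $y+cy^2=pc\Delta^2t^2$. This has a real root, because the right side is nonnegative. Modulo $\ell$ it has the simple root $y=0$, which lifts.
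- *Over $\mathbb Q_\ell$ for $\ell\nmid p\Delta$.* The form $q$ has a nontrivial zero modulo $\ell$, and $(x,y)\not\equiv(0,0)$ at this zero because $\ell\ne p$. The partial derivatives $2x+y$ and $x+2cy$ are linear forms with determinant $\Delta$, so they do not both vanish there. The zero lifts, and therefore $q$ represents every element of $\mathbb Q_\ell$.

This proves the claim. It follows that
$$s\in\mathbb Z_{(p)}\iff s(1+pb)=a\ \text{ for some }a,b\in D.\tag{$**$}$$
Indeed, if $a,b\in\mathbb Z_{(p)}$, then $1+pb$ is a unit of that ring. Conversely, given a fraction with denominator prime to $p$, multiply its numerator and denominator by an inverse of the denominator modulo $p$. This writes it as $a/(1+pb)$ with $a,b\in\mathbb Z$.

Imposing $(**)$ for each $p$ with $\sigma(p)=0$ defines $R_\sigma$. Imposing these conditions on each variable of a polynomial gives the reduction. ∎

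## 3. Proof of Theorem 1

A class of rings is *dense in* $U_\sigma$ if it meets every nonempty open subset of $U_\sigma$. Every nonmeager class is dense in some cylinder.

**Lemma 3.** *Let $\mathcal X$ be dense in $U_\sigma$, and let $F$ be a finite set of polynomials. Then $H(R)\cap F=H(R_\sigma)\cap F$ for some $R\in\mathcal X\cap U_\sigma$.*

*Proof.* Choose a zero in $R_\sigma$ for each $f\in F$ that has one. The rings in $U_\sigma$ containing the coordinates of these zeros form an open set, which contains $R_\sigma$. Take $R\in\mathcal X$ in this set. Then $R$ contains the chosen zeros, and the other members of $F$ have no zero in $R$ because $R\subseteq R_\sigma$. ∎

**(4)⇒(1).** There are countably many oracle programs, so for one of them, $\Phi$, the class
$$\mathcal X=\{R:\Phi^{H(R)}=\chi_C\}$$
is nonmeager. Removing from the closure of $\mathcal X$ all the cylinders it contains leaves a closed nowhere dense set. Hence one of those countably many cylinders, $U_\sigma$, meets $\mathcal X$ in a nonmeager set. Note that $\mathcal X$ is dense in $U_\sigma$.

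By Lemma 2, the oracle $H(\mathbb Q)$ can carry out the following algorithm.

> On input $n$, run the computations $\Phi^{H(R_\tau)}(n)$ in parallel for all strings $\tau$ extending $\sigma$. Return the first answer.

*Every answer is correct.* Suppose $\Phi^{H(R_\tau)}(n)$ halts, having queried the finite set $F$. Since $\mathcal X$ is dense in $U_\tau$, Lemma 3 gives $R\in\mathcal X$ such that $H(R)$ answers these queries in the same way. The output is therefore $\Phi^{H(R)}(n)=\chi_C(n)$.

*Some answer appears.* For each $R\in\mathcal X\cap U_\sigma$, the computation $\Phi^{H(R)}(n)$ halts after a finite list of queries and answers. There are countably many such lists, so one list is shared by a nonmeager class $\mathcal Y\subseteq\mathcal X\cap U_\sigma$. This class is dense in some $U_\tau$ with $\tau$ extending $\sigma$. By Lemma 3 applied to $\mathcal Y$, the oracle $H(R_\tau)$ agrees with the list. Hence $\Phi^{H(R_\tau)}(n)$ halts.

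Thus $C\le_T H(\mathbb Q)$.

**(1)⇒(2).** Given $f(X_1,\dots,X_k)$, substitute
$$X_i=\frac{Y_i}{1+Z_1^2+Z_2^2+Z_3^2+Z_4^2}\tag{$\dagger$}$$
and clear denominators. The denominator never vanishes on $\mathbb Q^4$, and it takes every positive integer value on $\mathbb Z^4$. So for every subring $R$, the new polynomial has a zero in $R$ exactly when $f$ has a zero in $\mathbb Q$. Thus $H(\mathbb Q)\le_m H(R)$.

**(2)⇒(3)** is trivial, and **(3)⇒(4)** is the Baire category theorem. ∎

**Remark.** The arithmetic step is not a detour, because Theorem 1 itself implies $H(\mathbb Z_{(p)})\le_T H(\mathbb Q)$. Indeed, if $1/p\notin R$, then $(**)$ holds with $R$ in place of $D$. Substituting $a_i/(1+pb_i)$ for the variables then reduces $H(\mathbb Z_{(p)})$ to $H(R)$, and such rings $R$ form a nonempty open set.

## 4. The companion theorems

This section is not needed for Theorem 1. It recovers Theorems 4.1, 5.6 and 5.3 of [6], in that order. Two definitions are needed for the last statement.

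A *diophantine model of $\mathbb Z$ in $R$* is a ring $(M,\oplus,\otimes)\cong\mathbb Z$ such that $M\subseteq R^k$ and the graphs of both operations are diophantine in $R$. It is given by a triple of integer polynomials.

A ring $R$ is *HTP-generic* if $H(R)=\bigcap_{\tau:\,R\in U_\tau}H(R_\tau)$. This restates Miller's definition [6, 5]. Such rings are comeager. To see this, fix $f$ and consider the rings for which $f$ belongs to the right side but not the left. If they were dense in some $U_\sigma$, we would have $f\in H(R_\sigma)$, contradicting Lemma 3. So they form a nowhere dense class.

**Theorem 4** (Miller).

(a) *$C\le_1H(\mathbb Q)$ if and only if $C\le_1H(R)$ for a nonmeager class of subrings.*

(b) *$\mathbb Z$ is diophantine in $\mathbb Q$ if and only if it is diophantine in a nonmeager class of subrings. In that case one polynomial defines it in every subring.*

(c) *The subrings with a diophantine model of $\mathbb Z$ form a nonmeager class if and only if one triple defines such a model in every HTP-generic ring of some cylinder. In that case $\mathbb Q$ has a diophantine model of $\mathbb Z$.*

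*Proof.* In each part there are countably many possible witnesses: reductions, polynomials or triples. So if the class in question is nonmeager, a single witness works on a class $\mathcal X\subseteq U_\sigma$ that is dense in some cylinder $U_\sigma$.

(a) Let $\varphi$ be the witness. Lemma 3 with $F=\{\varphi(n)\}$ shows that $\varphi$ reduces $C$ to $H(R_\sigma)$. Compose it with the reduction of Lemma 2. For the converse, use $(\dagger)$. In both directions the reduction can be made injective: replace each successive output $g$ by $g^2+Y^2$, where the variable $Y$ occurs neither in $g$ nor in an earlier output.

(b) Let $g(T,\vec Y)$ be the witness. A fixed rational $a/b$ belongs to the set that $g$ defines in $R$ exactly when
$$(bT-a)^2+g(T,\vec Y)^2\in H(R).$$
By Lemma 3, $g$ therefore defines $\mathbb Z$ in $R_\sigma$. By Lemma 2, $\mathbb Z$ is diophantine in $\mathbb Q$. Conversely, applying $(\dagger)$ to the quantified variables of a definition of $\mathbb Z$ in $\mathbb Q$ gives a definition valid in every subring.

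(c) Fix the witnessing triple. Call a statement $a\in M$, $a\oplus b=d$ or $a\otimes b=d$ about specific rational tuples a *fact*. As in (b), each fact expresses the solvability of one integer polynomial.

Let $a_j$ and $b_j$ represent $j\in\mathbb Z$ in the models defined in two rings of $\mathcal X$. For each $m$, the finitely many facts
$$a_0\oplus a_0=a_0,\qquad a_1\otimes a_1=a_1,\qquad a_j\oplus a_1=a_{j+1}\quad(|j|\le m)$$
and their counterparts for the $b_j$ all hold in $R_\sigma$. By Lemma 3 they hold together in a ring of $\mathcal X$, hence in a single copy of $\mathbb Z$. Since $a_0\ne a_1$ and $b_0\ne b_1$, both $a_j$ and $b_j$ represent $j$ in that copy for $|j|\le m$. Thus $a_j=b_j$ for all $j$.

So all rings of $\mathcal X$ satisfy exactly the same facts. By Lemma 3, so does $R_\tau$ for every $\tau$ extending $\sigma$. By definition, so does every HTP-generic ring in $U_\sigma$. The triple therefore defines the same model in all these rings. By Lemma 2, the model in $R_\sigma$ is also diophantine in $\mathbb Q$. The converse holds because the HTP-generic rings are comeager. ∎

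## References

1. N. Daans, *Universally defining ℤ in ℚ with 10 quantifiers*, J. London Math. Soc. 109 (2024), e12864; arXiv:2301.02107.
2. K. Eisenträger, R. Miller, J. Park and A. Shlapentokh, *As easy as ℚ: Hilbert's Tenth Problem for subrings of the rationals and number fields*, arXiv:1601.07158.
3. S. Kochen, *Integer valued rational functions over the p-adic numbers: a p-adic analogue of the theory of real fields*, Proc. Sympos. Pure Math. 12, Amer. Math. Soc., 1969, 57–73.
4. J. Koenigsmann, *Defining ℤ in ℚ*, Ann. of Math. 183 (2016), 73–93.
5. R. Miller, *HTP-complete rings of rational numbers*, arXiv:1907.03147.
6. R. Miller, *Baire category theory and Hilbert's Tenth Problem inside ℚ*, arXiv:1602.03239 (2016). Result numbers refer to the arXiv version.
7. OpenAI, *Hilbert's tenth problem over the rational numbers*, preprint, September 2026, github.com/openai/math.
8. B. Poonen, *Characterizing integers among rational numbers with a universal-existential formula*, Amer. J. Math. 131 (2009), 675–682.
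9. J. Robinson, *Definability and decision problems in arithmetic*, J. Symbolic Logic 14 (1949), 98–114.
10. J.-P. Serre, *A Course in Arithmetic*, Graduate Texts in Mathematics 7, Springer, 1973.
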